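\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem*{ThmI}{Theorem I (Lagarias and Odlyzko \cite{LO})}
\newtheorem*{ThmII}{Theorem II (Fiori \cite{Fi})}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title[The least prime is not governed by the density]
{The least prime in the Chebotarev density theorem is not governed by the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian field $L$, the extended Riemann hypothesis bounds the least prime
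in a Frobenius class of density $\delta$ by $O((\delta^{-1}\log \rd_L)^2)$, where
$\rd_L$ is the root discriminant. We show unconditionally that for general Galois
fields no bound holds that is a fixed tower of exponentials in $\delta^{-1}$ and
$\rd_L$, even if only $2$, $3$, and $5$ ramify. We also show that the least prime
modulo which a squarefree polynomial has a given factorization type is not
polynomially bounded in terms of the degree, the logarithm of the discriminant,
and the reciprocal of the density. Over finite fields the corresponding failure is
exponential in the degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L\ne\Q$ be a finite Galois extension of $\Q$ with group $G$. We write $n_L$
for its degree, $d_L$ for its absolute discriminant, and $\rd_L=d_L^{1/n_L}$. Given
a conjugacy class $C$ of $G$, let $P(C)$ be the least unramified prime whose
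Frobenius class is $C$. By Chebotarev's theorem the primes with this class have
density
$$\delta(C)=|C|/|G|.$$
Lagarias, Montgomery, and Odlyzko \cite{LMO} bounded $P(C)$ by a fixed power of
$d_L$. Ahn and Kwon \cite{AK} showed that the exponent $12577$ is valid for all
fields, and Kadiri and Wong \cite{KW} lowered it to $310$. Much more follows from
the Riemann hypothesis for Dedekind zeta functions (ERH).

\begin{ThmI}
Under ERH one has $P(C)\ll(\log d_L)^2$, with an absolute implied constant.
\end{ThmI}

\begin{ThmII}
There is an infinite sequence of Galois fields $L$ along which
$P(\{1\})\ge(\log d_L)^{2-o(1)}$.
\end{ThmII}

Proofs of ERH and of Artin's holomorphy conjecture have recently been announced
(see \cite{ERH} and the references there). With them the worst case in terms of
$d_L$ is known, up to the $o(1)$ in Theorem II.

However, $\log d_L$ is proportional to $|G|$, while a class of density $\delta$ is
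expected to occur among the first $\delta^{-1}$ or so primes. If $G$ is abelian,
or if $C=\{1\}$ as in Theorem II, then Theorem I reads
\begin{equation}\label{guess}
 P(C)\ll\left(\delta(C)^{-1}\log\rd_L\right)^2 .
\end{equation}
For other classes, the refinements of Theorem I by Murty, Murty, and Saradha
\cite{MMS} and by Bella\"{\i}che \cite{Be}, which use Artin's conjecture, still
involve the size of the class or the degrees of the characters of $G$. One may ask
whether this is a defect of the method, and whether some weaker form of
\eqref{guess} is always true. The answer is no. Put $T(1)=2$ and
$T(h+1)=2^{T(h)}$.

\begin{Thm}\label{tower}
For every $h\ge2$ there are a Galois extension $L/\Q$, unramified at all primes
$p>5$, and a conjugacy class $C$ of its group such that
$$\delta(C)^{-1}\le 12\cdot5^h,\qquad \rd_L\le20^{h+4},\qquad P(C)\ge T(h).$$
\end{Thm}

The groups in Theorem \ref{tower} are so large that the lower bound we prove is
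only of order $\log|G|$. This leaves room for a bound that is polynomial in
$\log|G|$ as well. That is the question which matters for polynomials, because a
polynomial of degree $n$ has $\log|G|\le n\log n$.

Let $E$ be an \'etale algebra over $\Q$, that is, a finite product of number
fields, and let $d_E$ be the product of their absolute discriminants. For
$p\nmid d_E$ the residue degrees of the primes above $p$ form a partition
$\lambda_E(p)$ of $[E:\Q]$, called the \emph{type} of $p$. If $E=\Q[X]/(f)$ with
$f\in\Z[X]$ monic and $p\nmid\operatorname{disc}f$, it lists the degrees of the
irreducible factors of $f$ modulo $p$. Upper bounds for the least prime with a
prescribed factorization are given in \cite{Be} under ERH and Artin's conjecture,
and by Cho, Lemke Oliver, and Zaman \cite{CLZ} without them. For a general type
these bounds are at least exponential in the degree. They cannot be made
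polynomial, even for frequent types.

\begin{Thm}\label{types}
For every sufficiently large $n$ there are an \'etale algebra $E$ of degree $n$
with $\log d_E\le n$, and a partition $\lambda$ of $n$, with the following
property. The primes $p\nmid d_E$ of type $\lambda$ have density at least $1/n$,
and each of them satisfies
$$p>\exp\left(\frac{(\log n)^2}{400\log\log n}\right).$$
\end{Thm}

Corollary \ref{poly} restates this for polynomials. Next let $N_E(p)$ be the number
of parts of $\lambda_E(p)$ equal to $1$, which is the number of roots of $f$ modulo
$p$. For the least prime with many roots we determine the exponent up to a factor
$O(\log\log(1/\delta))$.

\begin{Thm}\label{roots}
Let $n\ge2$ and $0<\delta\le1/2$. Consider the pairs $(E,t)$, with $[E:\Q]\le n$,
$\log d_E\le n$, and $t>0$, for which the primes with $N_E(p)\ge t$ have density at
least $\delta$. Let $P(E,t)$ be the least prime $p\nmid d_E$ with $N_E(p)\ge t/2$.
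\begin{itemize}
\item[$(i)$] Under ERH every such pair has $P(E,t)\le n^{c\log(1/\delta)}$, where
$c$ is an absolute constant.
\item[$(ii)$] If $\delta$ is small enough and $n\ge n_0(\delta)$, then some such
pair has
$$P(E,t)>n^{\log(1/\delta)/(20\log\log(1/\delta))}.$$
\end{itemize}
\end{Thm}

In positive characteristic we obtain an exponential lower bound, and the example is
a field.

\begin{Thm}\label{ff}
Let $n=2\cdot7^k$ with $k\ge1$, and let $q=2^{3n/14}$. There is a separable field
extension $K/\F_q(t)$ of degree $n$ and genus one, whose Galois closure has
constant field $\F_q$, with the following property. Some cycle type belongs to a
proportion at least $1/n^2$ of the Galois group, but is not the type of any
unramified place of degree one of $\F_q(t)$.
\end{Thm}

Only Theorem \ref{roots}$(i)$ uses ERH. Our results do not improve Theorem I; they
limit the form that an improvement can take. The algebras in Theorem \ref{types}
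are not fields, and we do not know whether a polynomial bound holds for the types
of irreducible polynomials over $\Q$.

\section{Outline of the constructions}

\begin{itemize}
\item[$(i)$] We climb the cyclotomic $\Z_5$-extension, adjoining roots of relative
units at each step. The degree is exponentiated each time. A generator $g$ of a
Sylow $5$-subgroup has no nontrivial fixed point on the new Kummer layer, so its
centralizer grows by a factor of at most $5$.

\item[$(ii)$] The last field has very many central cubic extensions, and each of
them divides the class of $g$ into three classes. Linear algebra gives one in which
all small primes in the class of $g$ fall into the same one of the three. The
control of Frobenius elements in central extensions is in the spirit of the
Scholz--Reichardt method \cite[Chapter 2]{SeT}.

\item[$(iii)$] Theorems \ref{types} and \ref{roots}$(ii)$ rest on an obstruction of
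size. If $p-1$ has $k$ prime factors near $z$, then $p$ is at least about $z^k$.
Yet the density of such primes is about $(k\log z)^{-k}$, which is far larger than
$z^{-k}$. An exponent of the same shape occurs in the lower bound for small-bias
distributions in \cite{DETT}.

\item[$(iv)$] The type of $p$ in a product of cyclotomic fields detects the
congruences $p\equiv1\pmod\ell$. It also records the order of $p$ modulo every
$\ell$, and this makes each single type rare. We add factors which erase that
information and leave one integer, a weighted count of the congruences.

\item[$(v)$] Theorem \ref{roots}$(i)$ is the usual moment argument. Theorem
\ref{ff} uses a standard fact from coding theory: half the Hamming weight, taken
modulo $2$, is a quadratic form on the binary vectors of even weight.
\end{itemize}

\section{Kummer extensions by relative units}\label{sec-kummer}

Fix $h\ge2$. Let $B_i$ be the subfield of degree $5^i$ of $\Q(\zeta_{5^{i+1}})$. We
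shall define Galois extensions
$$\Q(\zeta_{12})=L_0\subset L_1\subset\dots\subset L_h$$
of $\Q$ such that $B_i\subset L_i$ and $5\nmid[L_i:B_i]$. Write $n_i=[L_i:\Q]$ and
$G_i=\Gal(L_i/\Q)$. A Sylow $5$-subgroup of $G_i$ maps isomorphically onto
$\Gal(B_i/\Q)$, and is therefore cyclic.

Suppose that $L_{i-1}$ is given. Put $s=2$ if $i<h$, and $s=3$ if $i=h$. The field
$M=L_{i-1}B_i$ has degree $5$ over $L_{i-1}$. Let $\tau$ generate
$\Gal(M/L_{i-1})$. It is central in $H=\Gal(M/\Q)$, because $H$ embeds in
$G_{i-1}\times\Gal(B_i/\Q)$. Set
$$e=\frac15\sum_{j=0}^4\tau^j,\qquad
\Lambda=(1-e)(\OO_M^\times\otimes\Z_s),\qquad W=\Lambda/s\Lambda .$$
Then $W$ is an $H$-stable direct summand of $\OO_M^\times/(\OO_M^\times)^s$, and
the latter group embeds in $M^\times/(M^\times)^s$. Since $\mu_s\subset M$, we may
define
$$L_i=M(W^{1/s}),\qquad V=\Gal(L_i/M)\cong\Hom(W,\mu_s).$$
The field $L_i$ is Galois over $\Q$, and the isomorphism is one of $H$-modules.

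\begin{Lem}\label{step}
The $\Z_s$-module $\Lambda$ is free of rank $2n_{i-1}$, and $\tau$ fixes no nonzero
element of $V$.
\end{Lem}

\begin{proof}
Both $M$ and $L_{i-1}$ are totally complex. The rank of $\Lambda$ is the difference
of their unit ranks, which is $5n_{i-1}/2-n_{i-1}/2$. The torsion of
$\OO_M^\times\otimes\Z_s$ is a cyclic $s$-group, whose automorphism group has order
prime to $5$. Hence it is fixed by $\tau$ and killed by $1-e$, and $\Lambda$ is
free. If $\phi\in\Hom(W,\mu_s)$ is fixed by $\tau$, then $\phi\circ\tau=\phi$, as
$\tau$ fixes $\mu_s$. Thus $\phi=\phi\circ e=0$.
\end{proof}

\begin{Prop}\label{fields}
The fields $L_i$ are unramified at all $p>5$. Moreover:
\begin{itemize}
\item[$(i)$] the centralizer in $G_i$ of a generator of a Sylow $5$-subgroup has
order at most $4\cdot5^i$;
\item[$(ii)$] $n_{h-1}/20\ge T(h)$;
\item[$(iii)$] $\rd_{L_h}\le135\cdot20^h$.
\end{itemize}
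\end{Prop}

\begin{proof}
Adjoining $s$th roots of units creates no finite ramification away from $s$. This
gives the first assertion.

$(i)$ The case $i=0$ is clear. Let $g$ generate a Sylow $5$-subgroup of $G_i$. Its
image generates a Sylow $5$-subgroup of $H$, which contains the central element
$\tau$. By Lemma \ref{step} the centralizer of $g$ meets $V$ trivially. So it maps,
with kernel of order at most $5$, into the centralizer of the image of $g$ in
$G_{i-1}$. The bound follows by induction.

$(ii)$ We have $n_0=4$ and $n_i=5n_{i-1}4^{n_{i-1}}$ for $1\le i<h$. Thus
$n_i/20\ge4^{n_{i-1}}$, and induction gives $n_i/20\ge T(i+1)$ for these $i$.

$(iii)$ Consider the chain $L_0B_h\subset L_1B_h\subset\dots\subset L_hB_h=L_h$.
The first field is abelian of conductor $60\cdot5^h$, which bounds its root
discriminant. Each step is obtained by adjoining $s$th roots of units. A cyclic
extension of degree $s$ of this kind has relative discriminant dividing $s^s$, and
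so has conductor dividing $s^2$. By the conductor-discriminant formula, each step
multiplies the root discriminant by at most $s^2$. Therefore
$\rd_{L_h}\le60\cdot5^h\cdot4^{h-1}\cdot9$.
\end{proof}

\section{Central extensions}

In this section $M$, $H$, $\tau$, $e$, $\Lambda$, $W$, and $V$ refer to the last
step $i=h$ of Section \ref{sec-kummer}. Thus $s=3$, and $|H|=5n_{h-1}$ is prime
to $3$.

\begin{Lem}\label{H2}
We have $\dim_{\F_3}H^2(G_h,\F_3)\ge n_{h-1}/20$.
\end{Lem}

\begin{proof}
Since $3\nmid|H|$, restriction gives $H^2(G_h,\F_3)\cong H^2(V,\F_3)^H$. The cup
product embeds $\bigwedge^2V^*$ in $H^2(V,\F_3)$. The module $V^*$ is the twist of
$W$ by a character of order two, so $\bigwedge^2V^*\cong\bigwedge^2W$. Using
$3\nmid|H|$ again, together with the freeness of $\Lambda$, we get
$$\dim_{\F_3}\Bigl({\bigwedge}^2W\Bigr)^H
=\operatorname{rank}\Bigl({\bigwedge}^2\Lambda\Bigr)^H
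=\dim_{\mathbb C}\Bigl({\bigwedge}^2X\Bigr)^H,\qquad
X=(1-e)(\OO_M^\times\otimes\mathbb C).$$
The space $X$ is the sum of the eigenspaces $X_\omega$ of $\tau$, where $\omega$
runs over the primitive fifth roots of unity. They are $H$-stable because $\tau$ is
central. As $X$ is defined over $\Q$, each has dimension $n_{h-1}/2$, and
$X_{\bar\omega}\cong X_\omega^*$. Hence $\bigwedge^2X$ contains
$X_\omega\otimes X_\omega^*$.

Let $m_\rho$ be the multiplicity in $X_\omega$ of the irreducible representation
$\rho$ of $H$. By the Cauchy--Schwarz inequality, the invariants of
$X_\omega\otimes X_\omega^*$ have dimension
$$\sum_\rho m_\rho^2\ge
\frac{\bigl(\sum_\rho m_\rho\dim\rho\bigr)^2}{\sum_\rho(\dim\rho)^2}
=\frac{(n_{h-1}/2)^2}{5n_{h-1}}=\frac{n_{h-1}}{20}.\qedhere$$
\end{proof}

\begin{Prop}\label{central}
There is a finite Galois extension $\widetilde L/\Q$, containing $L_h$ and
unramified at all $p>5$, such that $Z=\Gal(\widetilde L/L_h)$ is central in
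$\Gal(\widetilde L/\Q)$ and is an $\F_3$-vector space of dimension at least $T(h)$.
\end{Prop}

\begin{proof}
Let $\Gamma$ be the Galois group of the maximal extension of $\Q$ unramified
outside $\{2,3,5,\infty\}$. For a finite $\Gamma$-module $A$ of $3$-power order,
Tate's Euler characteristic formula \cite[Chapter I, Theorem 5.1]{Mi} states that
$$\frac{|H^0(\Gamma,A)|\,|H^2(\Gamma,A)|}{|H^1(\Gamma,A)|}
=\frac{|H^0(\Gal(\mathbb C/\mathbb R),A)|}{|A|}.$$
Take $A=\F_3$. By the Kronecker--Weber theorem,
$H^1(\Gamma,\F_3)=\Hom(\Z_2^\times\times\Z_3^\times\times\Z_5^\times,\F_3)$ has
order $3$. It follows that $H^2(\Gamma,\F_3)=0$.

Let $\Delta\subset\Gamma$ be the subgroup fixing $L_h$. The inflation-restriction
sequence
$$\Hom(\Delta,\F_3)^{G_h}\longrightarrow H^2(G_h,\F_3)\longrightarrow
H^2(\Gamma,\F_3)$$
is exact. By Lemma \ref{H2} and Proposition \ref{fields}$(ii)$, there are $T(h)$
linearly independent continuous homomorphisms $\Delta\to\F_3$ that are invariant
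under conjugation by $\Gamma$. Let $\widetilde L$ be the fixed field of their
common kernel.
\end{proof}

\section{A quadratic extension of a cyclotomic field}

We turn to Theorem \ref{types}. Let $\ell\ge5$ be a prime. Put $m=\ell-1$ and
$F_\ell=\Q(\zeta_\ell)$, and let $\sigma$ generate $\Gal(F_\ell/\Q)$. For a
squarefree divisor $d$ of $m$, let $\sigma_d=\prod_{r\mid d}\sigma^{m/r}$, where
$r$ runs over primes. This element has order $d$. Define
$$\beta_\ell=\prod_{\substack{d\mid m\\ d\text{ squarefree}}}
\sigma_d(2-\zeta_\ell),\qquad K_\ell=F_\ell\bigl(\sqrt{\beta_\ell}\bigr).$$

\begin{Lem}\label{beta}
\begin{itemize}
\item[$(i)$] The norm of $\beta_\ell$ to any proper subfield of $F_\ell$ is a
square in that subfield.
\item[$(ii)$] No conjugate of $\sqrt{\beta_\ell}$ lies in an abelian extension
of $\Q$.
\item[$(iii)$] We have $\log d_{K_\ell}\ll\ell^2$.
\end{itemize}
\end{Lem}

\begin{proof}
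$(i)$ The subgroup fixing the subfield contains $\sigma_r$ for some prime
$r\mid m$. We have $\beta_\ell=\beta'\sigma_r(\beta')$, where $\beta'$ is the
product over those $d$ which are prime to $r$. The two factors have the same norm.

$(ii)$ The norm of $2-\zeta_\ell$ is $2^\ell-1\equiv3\pmod4$, so some prime $p_0$
divides it to an odd power. The order of $2$ modulo $p_0$ is $\ell$. Hence $p_0$
splits completely in $F_\ell$, and $(p_0,\zeta_\ell-2)$ is the only prime above
$p_0$ containing $2-\zeta_\ell$. The $\sigma_d$ are distinct and fewer than $m$ in
number. So $\beta_\ell$ has odd valuation at some, but not all, of the primes above
$p_0$. As $p_0$ is odd, these are exactly the primes above $p_0$ that ramify in
$K_\ell$. Thus $K_\ell/\Q$ is not Galois, which proves $(ii)$.

$(iii)$ The relative discriminant of $K_\ell/F_\ell$ divides $4\beta_\ell$, whose
norm is at most $4^m2^{\ell m}$. Also $d_{F_\ell}=\ell^{\ell-2}$.
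\end{proof}

For an odd prime $p$ unramified in $K_\ell$, let $w_\ell(p)$ be the number of
primes of $F_\ell$ above $p$ that are inert in $K_\ell$. To \emph{merge a pair} in
a partition will mean to replace two parts equal to $1$ by one part equal to $2$.

\begin{Lem}\label{signal}
If $p\not\equiv1\pmod\ell$, then $w_\ell(p)=0$. In all cases $\lambda_{K_\ell}(p)$
is obtained from $\lambda_{F_\ell\times F_\ell}(p)$ by merging $w_\ell(p)$ pairs.
\end{Lem}

\begin{proof}
Let $p\not\equiv1\pmod\ell$, and let $\mathfrak p$ be a prime of $F_\ell$ above
$p$. Since $p$ is unramified in $K_\ell$, we can write $\beta_\ell=p^{2a}u$ with
$u$ a unit at $\mathfrak p$. The decomposition field of $p$ is a proper subfield of
$F_\ell$. By Lemma \ref{beta}$(i)$ the local norm of $\beta_\ell$, and hence that
of $u$, is a square in $\Q_p$. An element of a finite field whose norm to $\F_p$ is
a square is itself a square. By Hensel's lemma $\mathfrak p$ splits in $K_\ell$.
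This gives both assertions for such $p$. If $p\equiv1\pmod\ell$, the second
assertion is immediate.
\end{proof}

\section{An algebra whose types depend on one integer}

For a Dirichlet character $\psi$ of order $d\mid m$, let $A_m(\psi)$ be the product
of $m/d$ copies of the cyclic field cut out by $\psi$. It has degree $m$. If $\psi$
has modulus $N$, then $d_{A_m(\psi)}\le N^m$, and for $p\nmid N$ every part of the
type of $p$ equals the order of $\psi(p)$.

For an odd prime power $r^a$, choose a character $\eta_{r^a}$ of order $r^a$ modulo
$r^{a+1}$. Choose also an even character $\eta_{2^a}$ of order $2^a$ modulo
$2^{a+2}$. Put $\eta_m=\prod_{r^a\|m}\eta_{r^a}$; its modulus divides $2m^2$. For a
prime $r$, let $D_r$ be the field of degree $r$ cut out by $\eta_r$.

Let $n$ be large, put $z=n^{1/6}$, and let $\LL$ be the set of primes in
$(z/2,z]$. Call a prime $p>z$ \emph{admissible} if it is inert in $D_r$ for every
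prime $r\le z$. Equivalently,
\begin{equation}\label{adm}
 p\equiv\pm3\pmod8\quad\text{and}\quad p^{r-1}\not\equiv1\pmod{r^2}
 \quad\text{for all primes }2<r\le z .
\end{equation}
For such $p$ and every $m\le z$, the value $\eta_m(p)$ is a primitive $m$th root of
unity.

For $\ell\in\LL$ let $m=\ell-1$, let $\chi_\ell$ be a character of order $m$ modulo
$\ell$, and set
$$R_\ell=\prod_{j=1}^{m-1}A_m(\chi_\ell\eta_m^j),\qquad
E_\ell=K_\ell\times R_\ell\times R_\ell .$$
Then $E_\ell$ has degree $2m^2$, and $\log d_{E_\ell}\ll z^2\log z$.

\begin{Lem}\label{erase}
There is a partition depending only on $\ell$ from which $\lambda_{E_\ell}(p)$ is
obtained by merging $w_\ell(p)$ pairs, for every admissible $p\nmid d_{E_\ell}$.
\end{Lem}

\begin{proof}
We have $F_\ell=A_m(\chi_\ell)$. As $j$ runs from $0$ to $m-1$, the values
$\chi_\ell(p)\eta_m(p)^j$ run once through all $m$th roots of unity. So the type of
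$p$ in $F_\ell\times R_\ell$ is the same for all admissible $p$. Now apply Lemma
\ref{signal}.
\end{proof}

Let $J=\sum_{\ell\in\LL}[E_\ell:\Q]$, so that $J\le z^3$, and define
\begin{equation}\label{defE}
 E=\prod_{\ell\in\LL}E_\ell\times\prod_{r\le z}D_r^{\,J}\times\Q^b .
\end{equation}
The first two products have total degree $O(z^5)$, and the logarithm of their
discriminant is $O(z^5\log z)$. Since $n=z^6$, we can choose $b\ge0$ so that
$[E:\Q]=n$, and then $\log d_E\le n$. Every prime up to $z$ divides $d_E$. For
$p\nmid d_E$ put
$$I(p)=\{\ell\in\LL: \ell\mid p-1\},\qquad w(p)=\sum_{\ell\in\LL}w_\ell(p).$$
Lemma \ref{signal} gives
\begin{equation}\label{wbound}
 0\le w(p)\le\sum_{\ell\in I(p)}(\ell-1)\le z\,|I(p)| .
\end{equation}

\begin{Prop}\label{one}
Let $p$ and $p'$ be primes not dividing $d_E$, with $p$ admissible. Then
$\lambda_E(p')=\lambda_E(p)$ if and only if $p'$ is admissible and $w(p')=w(p)$.
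\end{Prop}

\begin{proof}
An admissible prime has no factor of degree one in any $D_r$, so $N_E(p)\le J+b$.
If $p'$ is not admissible, it splits completely in some $D_r$, so
$N_E(p')\ge2J+b$ and the types differ. By Lemma \ref{erase}, the type of an
admissible prime $p'$ is obtained from one fixed partition of $n$ by merging
$w(p')$ pairs. Hence it determines, and is determined by, $w(p')$.
\end{proof}

\begin{Prop}\label{dens}
Let $k=\lfloor\log z/\log\log z\rfloor$. There is an integer $w_0\ge kz/9$ such
that the admissible primes with $w(p)=w_0$ have density at least $1/n$.
\end{Prop}

\begin{proof}
Let $Q=8\prod_{2<r\le z}r^2$. Admissibility and the set $I(p)$ depend only on $p$
modulo $Q$. For odd $r$ the group $(\Z/r^2\Z)^\times$ is the product of cyclic
groups of orders $r-1$ and $r$. The condition $p\equiv1\pmod r$ concerns the first
factor, and \eqref{adm} concerns the second. So the proportion of reduced classes
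modulo $Q$ that are admissible and have $|I(p)|=k$ is at least
$$\prod_{r\le z}\left(1-\frac1r\right)\cdot\binom{|\LL|}{k}z^{-k}\cdot
\prod_{\ell\in\LL}\left(1-\frac1{\ell-1}\right).$$
The first product is at least $1/z$, and the last tends to $1$. By the prime number
theorem $|\LL|\ge z/(3\log z)$, so the middle factor is at least
$(3k\log z)^{-k}\ge(\log z)^{-2k}\ge z^{-2}$. The proportion is therefore at least
$1/(2z^3)$.

Fix such a class, with associated set $I$, and put $S=\sum_{\ell\in I}(\ell-1)$.
Let $\Omega$ be a finite Galois extension of $\Q$ containing $\zeta_Q$ and all the
$K_\ell$. The class corresponds to a coset of $\Gal(\Omega/\Q(\zeta_Q))$. Let
$\ell\in I$. If a Frobenius element $g$ at $p$ lies in this coset, then $g$ fixes
$F_\ell$, and
$$w_\ell(p)=\#\left\{\rho\in\Gal(F_\ell/\Q):
g\sqrt{\rho\beta_\ell}=-\sqrt{\rho\beta_\ell}\right\}.$$
By Lemma \ref{beta}$(ii)$, each $\rho$ is counted for exactly half of the elements
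of the coset. Chebotarev's theorem now shows that $w(p)$ has mean $S/2$ over the
primes in the class. Since $0\le w(p)\le S$, at least one third of these primes
have $w(p)\ge S/4$.

Finally, $S/4\ge k(z/2-1)/4\ge kz/9$ and $S\le kz$. Thus the admissible primes with
$kz/9\le w(p)\le kz$ have density at least $1/(6z^3)$. One value in this range is
taken with density at least $1/(6kz^4)\ge1/n$.
\end{proof}

\section{The number of roots}

\begin{proof}[Proof of Theorem \ref{roots}]
$(i)$ Under ERH, for every number field $F$ and every $x\ge2$, the number of prime
ideals of norm at most $x$ is
\begin{equation}\label{pit}
 \Li(x)+O\left(\sqrt x\,(\log d_F+n_F\log x)\right),
\end{equation}
with an absolute constant (\cite{LO}, \cite[Th\'eor\`eme 4]{Se}). Let $k$ be the
least integer with $2^k\ge2/\delta$, and write $E^{\otimes k}$ as a product of
$\nu\ge1$ fields. By Burnside's lemma and Chebotarev's theorem, $\nu$ is the mean
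value of $N_E(p)^k$. Hence $\nu\ge\delta t^k\ge2(t/2)^k$.

The degrees of these fields add up to at most $n^k$. Comparison with the order
$\OO_E^{\otimes k}$ shows that the logarithms of their discriminants add up to at
most $kn^k$. In each field $F$, at most $n_F\sqrt x$ primes of norm up to $x$ have
degree above one, and at most $2n\,n_F$ primes divide $d_E$. Summing \eqref{pit},
we obtain
$$\sum_{p\le x,\ p\nmid d_E}N_E(p)^k=\nu\Li(x)+O\left(kn^{k+1}\sqrt x\log x\right).$$
If $x<P(E,t)$, the left side is at most $(t/2)^k\pi(x)\le\nu\pi(x)/2$. This forces
$\sqrt x\ll kn^{k+1}(\log x)^2$. Therefore $P(E,t)\ll(kn^{k+1})^3$, and
$k\ll\log(1/\delta)$ gives the assertion.

$(ii)$ Here let $z=(n/3)^{1/4}$, and take
$$E=\prod_{z<\ell\le z^2}\Q(\zeta_\ell)^{b_\ell},\qquad
b_\ell=\left\lceil\frac{z^2}{\ell-1}\right\rceil ,$$
the product being over primes. We have $z^2\le b_\ell(\ell-1)\le2z^2$. Both
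$[E:\Q]$ and $\log d_E$ are at most $2z^2\sum_{\ell\le z^2}\log\ell\le n$ for large
$n$. If exactly $j$ of these primes $\ell$ divide $p-1$, then
$jz^2\le N_E(p)\le2jz^2$ and $p>z^j$.

The conditions $\ell\mid p-1$ are independent. Their densities tend uniformly to
$0$ as $n\to\infty$, and the sum of the densities tends to $\log2$. So for fixed
$k$ the density of the primes with $j=k$ tends to $(\log2)^k/(2\cdot k!)$. Let $k$
be the largest integer with $(\log2)^k/(3\cdot k!)\ge\delta$, and put $t=kz^2$. For
large $n$ the pair $(E,t)$ is of the required kind. If $N_E(p)\ge t/2$, then
$j\ge k/4$, and so
$$P(E,t)>z^{k/4}=(n/3)^{k/16}.$$
It remains to note that $k\sim\log(1/\delta)/\log\log(1/\delta)$ as $\delta\to0$.
\end{proof}

\section{An elliptic curve in characteristic two}

Let $r=7^k$, so that $n=2r$. The order of $2$ modulo $r$ is the odd number
$m=3\cdot7^{k-1}$, and $q=2^m$. Thus $\F_q=\F_2(\mu_r)$. Write $\Tr$ for the trace
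from $\F_q$ to $\F_2$, and for $u,v\in\F_q$ put
$$w(u,v)=\#\{\zeta\in\mu_r:\Tr(\zeta u+\zeta^{-1}v)=1\}.$$

\begin{Lem}\label{mod4}
We have $w(u,v)\equiv0\pmod4$ if $\Tr(uv)=0$, and $w(u,v)\equiv2\pmod4$ if
$\Tr(uv)=1$.
\end{Lem}

\begin{proof}
Let $A=\{\zeta:\Tr(\zeta u)=1\}$ and $B=\{\zeta:\Tr(\zeta^{-1}v)=1\}$. Then
$w(u,v)=|A|+|B|-2|A\cap B|$. A linear form on $\F_8$ takes the value $1$ at either
$0$ or $4$ points. Dividing $\mu_r$ into cosets of $\mu_7=\F_8^\times$, we see that
$4$ divides $|A|$ and $|B|$. In $\F_q$ we have
$$|A\cap B|=\sum_{\zeta\in\mu_r}\Tr(\zeta u)\Tr(\zeta^{-1}v)
=\sum_{0\le i,j<m}u^{2^i}v^{2^j}\sum_{\zeta\in\mu_r}\zeta^{2^i-2^j}=\Tr(uv),$$
because the inner sum is $0$ for $i\ne j$ and is $r=1$ for $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ff}]
Let
$$K=\F_q(x,y),\qquad y^2+y=x+x^{-1},\qquad t=x^r .$$
Since $x+x^{-1}$ has two simple poles, $K$ has genus one. It is separable of degree
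$2r$ over $\F_q(t)$, and is ramified exactly at $t=0$ and $t=\infty$. Its Galois
closure $L$ is generated over $\F_q(x)$ by elements $y_\zeta$, $\zeta\in\mu_r$,
with $y_\zeta^2+y_\zeta=\zeta x+\zeta^{-1}x^{-1}$.

Let $\zeta_0$ generate $\mu_r$. As $m$ is odd, $-1$ is not a power of $2$ modulo
$r$, so $\zeta_0$ and $\zeta_0^{-1}$ have different minimal polynomials over
$\F_2$. By the Chinese remainder theorem, the pairs $(\zeta,\zeta^{-1})$ span
$\F_q^2$ over $\F_2$. Every nonzero function $\alpha x+\beta x^{-1}$ has a simple
pole, so it is not of the form $\phi^2+\phi$ with $\phi\in\overline{\F}_q(x)$. By
Artin--Schreier theory, $L$ has constant field $\F_q$, and $\Gal(L/\F_q(x))$
consists of the $q^2$ automorphisms
$$y_\zeta\longmapsto y_\zeta+\Tr(\zeta u+\zeta^{-1}v),\qquad (u,v)\in\F_q^2 .$$
Such an automorphism acts on the $2r$ embeddings of $K$ as a product of $w(u,v)$
disjoint transpositions. At least half of the pairs $(u,v)$ have $\Tr(uv)=0$, and
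$\Gal(L/\F_q(t))$ has order $rq^2$. By Lemma \ref{mod4} there is a multiple $w_0$
of $4$, with $0\le w_0\le r$, such that a proportion at least $1/n^2$ of this group
has cycle type $2^{w_0}1^{n-2w_0}$.

Now consider a place $t=a$ with $a\in\F_q^\times$. If $a$ is not an $r$th power,
every residue degree above it is divisible by $7$. If $a=x_0^r$, the places of
$\F_q(x)$ above it are $x=\zeta x_0$, and such a place is inert in $K$ exactly when
$\Tr(\zeta x_0+\zeta^{-1}x_0^{-1})=1$. The type is then $2^w1^{n-2w}$ with
$w=w(x_0,x_0^{-1})$. Since $\Tr(1)=1$, Lemma \ref{mod4} gives $w\equiv2\pmod4$. In
neither case is the type $2^{w_0}1^{n-2w_0}$.
\end{proof}

\section{Proofs of Theorems \ref{tower} and \ref{types}}

\begin{proof}[Proof of Theorem \ref{tower}]
Take $\widetilde L$ and $Z$ from Proposition \ref{central}, and let $g$ generate a
Sylow $5$-subgroup of $\widetilde G=\Gal(\widetilde L/\Q)$. Suppose that a
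Frobenius element at a prime $p>5$ is conjugate to $g\xi$ with $\xi\in Z$. Since
$Z$ is central, $\xi$ is the $3$-part of that Frobenius element. So it depends only
on $p$, and we call it $\xi_p$.

There are fewer than $T(h)\le\dim Z$ primes below $T(h)$. Hence some hyperplane
$Z_0\subset Z$ contains $\xi_p$ for every $p<T(h)$ at which it is defined. Let $L$
be the fixed field of $Z_0$, so that $G=\widetilde G/Z_0$. Choose
$\xi\in Z\setminus Z_0$, and let $C$ be the class of the image of $g\xi$ in $G$.

The primes $2$, $3$, and $5$ ramify in $L$. If $p>5$ has Frobenius class $C$, then
$\xi_p$ is defined and lies in $\xi Z_0$. Therefore $P(C)\ge T(h)$.

The kernel of $G\to G_h$ has order $3$, and $g\xi$ maps to a generator of a Sylow
$5$-subgroup of $G_h$. By Proposition \ref{fields}$(i)$, the centralizer of an
element of $C$ has order at most $12\cdot5^h$. This order is $\delta(C)^{-1}$.

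Finally, $L/L_h$ is cyclic of degree $3$ and unramified away from $30$. At a
ramified prime $\mathfrak P$ of $L$, the exponent of the relative different is at
most $2+v_{\mathfrak P}(3)\le v_{\mathfrak P}(90)$. So the different divides $90$,
and Proposition \ref{fields}$(iii)$ gives
$\rd_L\le90\cdot135\cdot20^h\le20^{h+4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Let $E$ be the algebra \eqref{defE}, with $z=n^{1/6}$, and let $k$ and $w_0$ be as
in Proposition \ref{dens}. By Proposition \ref{one}, the admissible primes
$p\nmid d_E$ with $w(p)=w_0$ are exactly the primes of one type $\lambda$. They
have density at least $1/n$. By \eqref{wbound} each of them has $|I(p)|\ge k/9$.
The product of the primes in $I(p)$ divides $p-1$, so
$$\log p>\frac k9\log\frac z2
=\left(\frac1{324}+o(1)\right)\frac{(\log n)^2}{\log\log n}.\qedhere$$
\end{proof}

\begin{Cor}\label{poly}
For every large $n$ there is a monic squarefree $f\in\Z[X]$ of degree $n$, with
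$\log|\operatorname{disc}f|\le n^3$, and a factorization type of density at least
$1/n$ which occurs modulo no prime $p\nmid\operatorname{disc}f$ with
$\log p\le(\log n)^2/(400\log\log n)$.
\end{Cor}

\begin{proof}
Let $F$ be a factor of the algebra $E$ of Theorem \ref{types}. Every nonzero
algebraic integer has a conjugate of modulus at least $1$. So Minkowski's second
theorem gives a $\Q$-basis of $F$ consisting of integers whose conjugates have
modulus at most $\sqrt{d_F}\le e^{n/2}$. The elements that do not generate $F$ are
the zeros of a nonzero polynomial of degree less than $n^2$ in the coordinates.
Hence some combination $\theta_F$ with coefficients in $\{0,\dots,n^2-1\}$
generates $F$.

After adding suitable integers from $[0,n)$ to the $\theta_F$, their minimal
polynomials are distinct. Let $f$ be their product. Then $E\cong\Q[X]/(f)$, and the
roots of $f$ have modulus at most $n^3e^{n/2}+n$. This gives
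$\log|\operatorname{disc}f|\le n^3$ for large $n$. Since $d_E$ divides
$\operatorname{disc}f$, Theorem \ref{types} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.-H. Ahn and S.-H. Kwon, \emph{An explicit upper bound for the least
prime ideal in the Chebotarev density theorem}, Ann. Inst. Fourier \textbf{69}
(2019).

\bibitem{Be} J. Bella\"{\i}che, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de
Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem{CLZ} P. J. Cho, R. J. Lemke Oliver, and A. Zaman, \emph{The least prime
with a given cycle type}, arXiv:2512.24963.

\bibitem{DETT} A. De, O. Etesami, L. Trevisan, and M. Tulsiani, \emph{Improved
pseudorandom generators for depth 2 circuits}, Proc. APPROX--RANDOM, 2010.

\bibitem{Fi} A. Fiori, \emph{Lower bounds for the least prime in Chebotarev},
Algebra Number Theory \textbf{13} (2019).

\bibitem{KW} H. Kadiri and P.-J. Wong, \emph{Primes in the Chebotarev density
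theorem for all number fields}, arXiv:2105.14181.

\bibitem{LMO} J. C. Lagarias, H. L. Montgomery, and A. M. Odlyzko, \emph{A bound
for the least prime ideal in the Chebotarev density theorem}, Invent. Math.
\textbf{54} (1979).

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the
Chebotarev density theorem}, in: Algebraic Number Fields, Academic Press, 1977.

\bibitem{Mi} J. S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., 2006.

\bibitem{MMS} M. R. Murty, V. K. Murty, and N. Saradha, \emph{Modular forms and the
Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988).

\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e
de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).

\bibitem{SeT} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett,
1992.

\bibitem{ERH} \emph{Two alternative proofs of Artin holomorphy and the extended
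Riemann hypothesis, with applications}, arXiv:2612.28560.

\end{thebibliography}
\end{document}
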